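\documentclass[a4paper]{amsart}
\usepackage{amssymb}
\usepackage[margin=1in]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{coro}[thm]{Corollary}

\newcommand{\p}{\mathbb P}
\newcommand{\CC}{\mathbb C}
\newcommand{\J}{\mathbb J}
\newcommand{\XX}{\boldsymbol X^n(3,3)}
\newcommand{\map}{\dashrightarrow}
\newcommand{\Id}{\operatorname{Id}}

\begin{document}

\title[An elementary proof of the $XJC$-correspondence]
{Cubics through two points, quadro-quadric maps and Jordan algebras:\\
an elementary proof of the $XJC$-correspondence}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Pirio and Russo showed that, for $n\geq 3$, the following three classification problems are the same:
\begin{itemize}
\item the projective classification of irreducible non-degenerate varieties $X^n\subset\p^{2n+1}$, scrolls excepted, in which three general points lie on a rational cubic;
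\item the linear classification of Cremona transformations of $\p^{n-1}$ of bidegree $(2,2)$;
\item the classification up to isotopy of complex Jordan algebras of dimension $n$ and rank $3$.
\end{itemize}
We give a short, self-contained proof. Its tools are Taylor expansion, the chain rule and unique factorization of polynomials.
\end{abstract}

\maketitle

\section*{Introduction}

This paper concerns the $XJC$-correspondence of Pirio and Russo \cite[Theorem 4.1]{PR2}. A Jordan algebra of rank $3$, with adjoint $x^\#$ and norm $N$, gives rise to a Cremona involution $[x]\mapsto[x^\#]$. It also gives rise to a variety, parametrized by $[1:x:x^\#:N(x)]$, in which three general points lie on a twisted cubic. The correspondence says that every quadro-quadric Cremona transformation is obtained in this way, as is every extremal variety with this three-point property other than a scroll. It also says that either object determines the algebra up to isotopy.

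The simple algebras account for the special Cremona transformations of Ein and Shepherd-Barron \cite{ESB} and for four homogeneous Legendrian varieties, see \cite{Mu}. The general statement needs no smoothness or semi-simplicity. It was conjectured in \cite{PR1}, and was applied in \cite{PR3} to classify quadro-quadric maps in low dimension.

The proof in \cite{PR2} rests on two outside results. One is \cite[Theorem 5.2]{PR1}, which extracts a quadro-quadric map from the variety. It builds on the study of covering families and on the birationality of tangential projections \cite{PT,PR1}. The other is McCrimmon's characterization of Jordan inversions \cite[Theorem 4.4]{Mc}. They are linked by a lemma on the derivatives of $N$, proved through the saturated ideal of the base scheme.

We replace each of these three ingredients by a short computation. The main new point is Step 2 of Theorem \ref{T:normal}. Along a cubic through two fixed points, the Taylor series of $X$ is, in $n$ of the coordinates, a geometric series. Its terms are polynomials in the tangent vector, so its ratio must be a linear form, and a linear change of coordinates removes it. Doing this at both points yields at once the parametrization of $X$, the Cremona map and its quadratic inverse. The lemma on $N$ follows from one divisibility (Lemma \ref{L:polar}). The Jordan identity follows from computing the multiplication by $x^{-1}$ in two ways (Theorem \ref{T:jordan}). From Jordan theory we use only power-associativity and the generic minimal polynomial.

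The constructions to be compared are those of Pirio and Russo. So are the statement of Lemma \ref{L:polar} and its use in Proposition \ref{P:Xf} and in formula \eqref{E:P}; we include the proofs. Deriving Jordan identities by differentiating the inversion is a classical method \cite{BK,Sp,Mc}. The nearest precedent we know for Theorem \ref{T:normal} is Tr\'epreau's characterization of Veronese varieties \cite{Tr}, which also combines Taylor expansions with divisibility. The last step of that theorem uses the fact that a graph invariant under a weighted scaling is polynomial. This is familiar from Euler-symmetric varieties \cite{FH}; see also \cite[Proposition 4.1]{Ye} and, for Cremona maps attached to $\CC^*$-actions, \cite{ORSW}. In those works the scaling is given, whereas here it has to be found.

Section 1 fixes notation and Section 2 describes the three worlds. Section 3 contains the passages between them. In Section 4 these are assembled into the main result, Theorem \ref{T:main}.

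\section{Notation}

We work over $\CC$ and fix $n\geq3$. The letters $V$ and $W$ denote vector spaces of dimension $n$. The words \emph{dense} and \emph{general} refer to the Zariski topology. At a smooth point $a$ of a projective variety $X$, the embedded and abstract tangent spaces are written $T_aX$ and $T_{X,a}$.

We write $\partial_vH(x)=dH_x(v)$. If $P$ is a quadratic map, we put
$$P(x,y)=P(x+y)-P(x)-P(y)=dP_x(y).$$
A polynomial map $H$ is \emph{primitive} if its components have no common factor. In that case, by unique factorization, a rational function $\rho$ such that $\rho H$ is polynomial is itself a polynomial.

\section{The objects}

\subsection{The $X$-world: extremal varieties}
Let $\XX$ be the set of irreducible non-degenerate $n$-dimensional varieties $X\subset\p^{2n+1}$ such that three general points of $X$ lie on an irreducible rational cubic curve contained in $X$, with the exception of the rational normal scrolls $S_{1\ldots13}$ and $S_{1\ldots122}$. Up to projective equivalence, these two scrolls are parametrized by
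\begin{equation}\label{E:scrolls}
\big[1:t:t^2:t^3:(z_i:tz_i)_{2\leq i\leq n}\big]
\quad\text{and}\quad
\big[1:t:t^2:z_2:tz_2:t^2z_2:(z_i:tz_i)_{3\leq i\leq n}\big].
\end{equation}

Let $a\in X$ be a smooth point. The equations of the hyperplanes containing $T_aX$ vanish on $X$ to order at least two at $a$. Their quadratic terms form a linear system on $\p(T_{X,a})$, the second fundamental form. We denote by $\varphi_{X,a}$ the rational map it defines; this is the map induced by the projection from $T_aX$ on the exceptional divisor over $a$. It is a projective invariant of the pair $(X,a)$.

\subsection{The $C$-world: quadro-quadric maps}
A birational map $f:\p(V)\map\p(W)$ is \emph{quadro-quadric} if $f$ and $f^{-1}$ lift to primitive quadratic maps $F:V\to W$ and $G:W\to V$. There are then non-zero cubic forms $N$ and $M$ such that
\begin{equation}\label{E:GF}
G(F(x))=N(x)\,x,\qquad F(G(y))=M(y)\,y.
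\end{equation}
Evaluating $F\circ G\circ F$ and $G\circ F\circ G$ in two ways gives
\begin{equation}\label{E:MF}
M(F(x))=N(x)^2,\qquad N(G(y))=M(y)^2.
\end{equation}
We use coordinates $[x_0:x:y:y_0]$ on $\p(\CC\oplus V\oplus W\oplus\CC)=\p^{2n+1}$ and set
\begin{equation}\label{E:mu}
j=F/N,\qquad \mu(x)=[1:x:F(x):N(x)],\qquad \nu(y)=[M(y):G(y):y:1].
\end{equation}
By \eqref{E:GF} and \eqref{E:MF}, $j$ is an isomorphism from $\{N\neq0\}$ onto $\{M\neq0\}$ with inverse $G/M$, and $\mu=\nu\circ j$. We denote by $X_f$ the common closure of $\mu(V)$ and $\nu(W)$.

Two maps are \emph{linearly equivalent}, written $f\sim f'$, if they differ by linear isomorphisms $A_1$ of the source and $A_2$ of the target. For suitable such $A_i$ and some $c\in\CC^*$, the lifts then satisfy
\begin{equation}\label{E:equiv}
F'\circ A_1=A_2\circ F,\qquad N'\circ A_1=cN.
\end{equation}
Hence the projective equivalence class $[X_f]$ depends only on the linear equivalence class $[f]$.

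\subsection{The $J$-world: Jordan algebras}
A \emph{Jordan algebra} $\J$ is a finite-dimensional commutative algebra with unit $e$ in which the multiplication operators $L_x$ and $L_{x^2}$ commute for every $x$. We use the following textbook facts \cite[\S\S II.1--II.2]{FK}.
\begin{itemize}
\item The subalgebra $\CC[x]$ is associative. Its dimension $r$ for general $x$ is the \emph{rank} of $\J$.
\item The minimal polynomial of a general $x$ is $t^r-a_1(x)t^{r-1}+\dots+(-1)^ra_r(x)$, where $a_i$ is a form of degree $i$. An element $x$ is invertible in $\CC[x]$ exactly when its \emph{norm} $N(x)=a_r(x)$ is non-zero.
\end{itemize}
Thus $x^{-1}=x^\#/N(x)$, where the \emph{adjoint} $x\mapsto x^\#$ is a homogeneous polynomial map of degree $r-1$. We write $\#_\J$ for the birational involution $[x]\mapsto[x^{-1}]$ of $\p(\J)$. For small $t$,
\begin{equation}\label{E:series}
(e-tx)^{-1}=e+tx+t^2x^2+\cdots.
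\end{equation}
So the unit and the inversion determine the squares, and hence the product.

Put $U(x)=2L_x^2-L_{x^2}$. For $u$ invertible, the \emph{isotope} $\J^{(u)}$ is the space $\J$ with the product $\frac12U(x,y)u$. An algebra is \emph{isotopic} to $\J$ if it is isomorphic to some $\J^{(u)}$. The isotopy class of $\J$ is written $[\J]$.

\section{Equivalences}

\subsection{Starting from the $J$-world}

\begin{lemma}\label{L:rank}
If $\J$ is an $n$-dimensional Jordan algebra of rank $r$, then $\#_\J$ has degree $r-1$. If $r=3$, then moreover $(x^\#)^\#=N(x)x$.
\end{lemma}

\begin{proof}
Let $H$ be a primitive lift of $\#_\J$ and let $d$ be its degree. The adjoint is also a lift, so $d\leq r-1$. We have $xH(x)=h(x)e$ for a non-zero form $h$ of degree $d+1$, whence
$$H(e-tx)=h(e-tx)\,(e+tx+t^2x^2+\cdots).$$
The coefficient of $t^{d+1}$ is zero on the left. On the right it is a linear combination of $e,x,\dots,x^{d+1}$ in which $e$ has coefficient $h(-x)$. These elements are therefore dependent for general $x$, and $r\leq d+1$.

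The minimal polynomial of $x^{-1}$ is the reciprocal of that of $x$, so $N(x^{-1})=1/N(x)$. For $r=3$ this gives $x=(x^{-1})^\#/N(x^{-1})=(x^\#)^\#/N(x)$.
\end{proof}

If $\J$ has rank $3$, the map $\#_\J$ is thus quadro-quadric. We may take the adjoint for both $F$ and $G$. Then $N=M$ is the norm and $j$ is the inversion. The \emph{twisted cubic over $\J$}, that is, the closure $X_\J$ of $\{[1:x:x^\#:N(x)]\}$, therefore satisfies
\begin{equation}\label{E:XJ}
X_\J=X_{\#_\J}.
\end{equation}

\subsection{Starting from the $C$-world}
Let $f$ be a quadro-quadric map.

\begin{lemma}\label{L:polar}
There are bilinear forms $B$ and $B'$ on $V\times W$ such that
$$dN_x(v)=B(v,F(x)),\qquad dM_y(w)=B'(G(y),w).$$
\end{lemma}

\begin{proof}
Differentiating \eqref{E:GF} gives $dG_{F(x)}dF_x(v)=N(x)v+dN_x(v)\,x$. At $x=G(y)$ this becomes
$$M(y)\,dG_y\,dF_{G(y)}(v)=M(y)^2v+dN_{G(y)}(v)\,G(y).$$
Since $G$ is primitive, the cubic $M(y)$ divides the quartic $dN_{G(y)}(v)$. So $dN_{G(y)}(v)=M(y)B(v,y)$ with $B$ bilinear. Now put $y=F(x)$ and cancel $N(x)^2$. The second identity follows by symmetry.
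\end{proof}

\subsubsection{\bf From the $C$-world to the $X$-world}

\begin{prop}\label{P:Xf}
The variety $X_f$ belongs to $\XX$ and is not a rational normal scroll of any type. One has $\varphi_{X_f,a}\sim f$ at every point $a$ of the dense open subset $\mu(V)=X_f\cap\{x_0\neq0\}$.
\end{prop}

\begin{proof}
The components of $F$ are linearly independent and $N\neq0$, so $X_f$ is non-degenerate. Fix $v\in V$. By Lemma \ref{L:polar},
$$F(x+v)=F(x)+dF_v(x)+F(v),\qquad N(x+v)=N(x)+B(v,F(x))+dN_v(x)+N(v).$$
These expressions are linear and unitriangular in $(1,x,F(x),N(x))$. So the translation $\mu(x)\mapsto\mu(x+v)$ extends to a projective automorphism of $X_f$.

A translation takes three general points of $X_f$ to $\mu(0)$, $\nu(y)$ and $\nu(y+w)$, with $(y,w)$ general. The four blocks of $\nu(y+tw)$ have degrees exactly $3,2,1,0$ in $t$. This curve is therefore a twisted cubic, and it passes through the three points at $t=\infty,0,1$.

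At $\mu(0)$ the tangent space is $\{y=0,\ y_0=0\}$ and the second fundamental form is spanned by the components of $F$. So $\varphi_{X_f,a}\sim f$ for $a=\mu(0)$, and by translation for all $a\in\mu(V)$. Finally, a scroll contains a $\p^{n-1}$ through each of its points. Such a space through $\mu(0)$ would lie in the tangent space, and $F$ would vanish on a hyperplane. This is impossible because $F$ is primitive.
\end{proof}

\subsubsection{\bf From the $C$-world to the $J$-world}
For $N(x)\neq0$, consider the isomorphism $P(x)=-(dj_x)^{-1}$ from $W$ to $V$. It equals $-d(G/M)_y$ at $y=j(x)$. At that point $G(y)/M(y)=x$ and $y/M(y)=F(x)$, so Lemma \ref{L:polar} gives
\begin{equation}\label{E:P}
P(x)w=B'(x,w)\,x-dG_{F(x)}(w).
\end{equation}
Thus $P$ is a quadratic polynomial map. For $e\in V$ with $N(e)\neq0$, let $\J_{f,e}$ be the space $V$ with the commutative product
$$xy=\tfrac12P(x,y)\,j(e).$$
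Under a linear equivalence \eqref{E:equiv}, $A_2$ and $c$ cancel out of this formula. Hence $A_1$ is an isomorphism
\begin{equation}\label{E:iso}
\J_{f,e}\simeq\J_{f',A_1e}.
\end{equation}

\begin{thm}\label{T:jordan}
The algebra $\J_{f,e}$ is a Jordan algebra of rank $3$ with unit $e$, in which
$$x^{-1}=P(e)j(x),\qquad U(x)=P(x)P(e)^{-1}.$$
In particular $\#_{\J_{f,e}}\sim f$.
\end{thm}

\begin{proof}
Identify $W$ with $V$ by means of $P(e)$, so that $P(e)=\Id$. As $j$ is homogeneous of degree $-1$, Euler's formula reads $P(x)j(x)=x$. In particular $j(e)=e$. Differentiating Euler's formula in the direction $y$ gives
\begin{equation}\label{E:euler}
P(x,y)j(x)=2y.
\end{equation}
Differentiating again, at $x=e$ in the direction $z$, gives $P(z,y)e=P(e,y)z$. This says that $L_y=\frac12P(e,y)$. So $e$ is a unit, and \eqref{E:euler} with $y=e$ becomes
\begin{equation}\label{E:one}
x\,j(x)=e.
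\end{equation}
Hence $j(x)=L_x^{-1}e$ for general $x$, and $j(j(x))=x$ by commutativity. Put $R=P(x)^{-1}=-dj_x$. The chain rule gives $P(j(x))=R$. Applying both sides to $e$, we get
\begin{equation}\label{E:two}
j(x)^2=-\partial_ej(x).
\end{equation}

The differential of \eqref{E:one} is $L_{j(x)}-L_xR=0$. The differential of \eqref{E:two} is
$$-2L_{j(x)}R=\partial_eR=-R\,P(x,e)\,R=-2RL_xR.$$
Together they give
$$L_xR=L_{j(x)}=RL_x,$$
so $L_x$ commutes with $L_{j(x)}$. Now replace $x$ by $e-tx$. Since
$$j(e-tx)=(\Id-tL_x)^{-1}e=e+tx+t^2x^2+\cdots,$$
it follows that $L_x$ commutes with $L_{x^2}$. So $\J_{f,e}$ is a Jordan algebra.

The element $j(x)=L_x^{-1}e$ lies in $\CC[x]$ by the Cayley--Hamilton theorem, so it is $x^{-1}$. As $f$ has degree $2$, the rank is $3$ by Lemma \ref{L:rank}. Finally, the same substitution in $L_{j(x)}P(x)=L_x$ gives
$$(\Id+tL_x+t^2L_{x^2}+\cdots)(\Id-2tL_x+t^2P(x))=\Id-tL_x.$$
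The coefficient of $t^2$ yields $P(x)=2L_x^2-L_{x^2}$.
\end{proof}

\begin{coro}\label{C:JC}
The assignments $[\J]\mapsto[\#_\J]$ and $[f]\mapsto[\J_{f,e}]$ are well defined and inverse to each other.
\end{coro}

\begin{proof}
Let $\J$ have rank $3$ and unit $e$, and let $f=\#_\J$. By \eqref{E:series}, $P(e)=\Id$. By Theorem \ref{T:jordan}, $\J_{f,e}$ has the same unit and the same inversion as $\J$. So $\J_{f,e}=\J$ and $P=U$. Consequently $\J_{f,u^{-1}}=\J^{(u)}$ for every invertible $u$. Thus the algebras attached to $\#_\J$ are exactly the isotopes of $\J$, and $\J$ is one of them.

If $\J'$ is isotopic to $\J$, Theorem \ref{T:jordan} now gives $\#_{\J'}\sim\#_\J$. Conversely, if $\#_{\J'}\sim\#_\J$, then \eqref{E:iso} shows that $\J'$ is isomorphic to an isotope of $\J$. So $[\J]\mapsto[\#_\J]$ is well defined and injective. By Theorem \ref{T:jordan} it sends $[\J_{f,e}]$ to $[f]$, for every $f$ and every admissible $e$.
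\end{proof}

\subsection{Starting from the $X$-world}
Let $a$ and $b$ be distinct smooth points of an irreducible non-degenerate $n$-dimensional variety $X\subset\p^{2n+1}$. Let $\Sigma$ be the set of birational parametrizations $\gamma:\p^1\to X$ of rational cubic curves with $\gamma(0)=a$ and $\gamma(\infty)=b$. We assume that \emph{these curves cover a dense subset of $X$}. This holds if $X\in\XX$ and $(a,b)$ is general.

\begin{thm}\label{T:normal}
There are coordinates on $\p^{2n+1}$, quadratic maps $F,G$ and non-zero cubic forms $N,M$ satisfying \eqref{E:GF} such that, in the notation \eqref{E:mu},
$$X=\overline{\mu(V)}=\overline{\nu(W)},\qquad a=\mu(0),\qquad b=\nu(0).$$
The elements of $\Sigma$ are the maps $t\mapsto\mu(tv)$ with $N(v)\neq0$.
\end{thm}

\begin{proof}
\emph{Step 1: coordinates.} Write $\gamma\in\Sigma$ as $\gamma(t)=[p_0+tp_1+t^2p_2+t^3p_3]$, with $[p_0]=a$ and $[p_3]=b$. The vectors $p_0,p_1$ lie in the cone over $T_aX$, and $p_2,p_3$ lie in the cone over $T_bX$. So the span of the two tangent spaces contains every such curve, and hence contains $X$. As $X$ is non-degenerate, the two spaces are complementary. Choose coordinates $[x_0:x:y:y_0]$ with
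$$a=[1:0:0:0],\quad T_aX=\{y=0,\ y_0=0\},\quad b=[0:0:0:1],\quad T_bX=\{x_0=0,\ x=0\}.$$
Every $\gamma\in\Sigma$ then has the form
\begin{equation}\label{E:gamma}
\gamma(t)=[\,1+\alpha t:tv:t^2w:\beta t^2+ct^3\,],\qquad c\neq0.
\end{equation}
The situation is symmetric in $a$ and $b$: exchanging them and replacing $t$ by $1/t$ turns $(\alpha,v,w)$ into $(\beta/c,w/c,v/c)$.

Near $a$, the variety $X$ is a graph $[1:x:\Phi(x):\Psi(x)]$, with $\Phi$ and $\Psi$ holomorphic near $0\in V$. Hence $v\neq0$, since otherwise $\gamma$ would be constant. By symmetry $w\neq0$. Let $D\subset V$ be the set of vectors $v$ that occur in \eqref{E:gamma}. It is a cone, because $t$ can be rescaled. The map $x/x_0:X\map V$ is dominant and sends $\gamma$ into the line $\CC v$, so $D$ is dense in $V$. By symmetry the vectors $w$ are dense in $W$.

\smallskip
\emph{Step 2: $\alpha$ is a linear function of $v$.} In terms of $s=t/(1+\alpha t)$, the curve \eqref{E:gamma} satisfies $x/x_0=sv$ and $y/x_0=s^2w/(1-\alpha s)$. Therefore
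$$\Phi(sv)=\frac{s^2}{1-\alpha s}\,w$$
for small $s$. If $\Phi_k$ denotes the term of degree $k$ in the Taylor series of $\Phi$, this means that
\begin{equation}\label{E:geom}
\Phi_{k+2}(v)=\alpha^kw\qquad(k\geq0).
\end{equation}
Choose a linear form $\lambda$ on $W$ with $\lambda\Phi_2\neq0$. The rational function $\ell=\lambda\Phi_3/\lambda\Phi_2$ is homogeneous of degree $1$. By \eqref{E:geom}, the identities
$$\Phi_{k+2}=\ell^{\,k}\,\Phi_2\qquad(k\geq0)$$
hold on the dense set $D\cap\{\lambda\Phi_2\neq0\}$, hence identically. So every power of the reduced denominator of $\ell$ divides the polynomial $\lambda\Phi_2$. This denominator must be constant, and $\ell$ is a linear form. For every $\gamma\in\Sigma$ we now have $\alpha w=\Phi_3(v)=\ell(v)w$, so $\alpha=\ell(v)$. By symmetry $\beta=\ell'(w)$ for a linear form $\ell'$ on $W$.

\smallskip
\emph{Step 3: the normal form.} Replace the coordinates $x_0$ and $y_0$ by $x_0-\ell(x)$ and $y_0-\ell'(y)$. This respects the conditions of Step 1, and every $\gamma\in\Sigma$ becomes
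$$\gamma(t)=[1:tv:t^2w:t^3c].$$
In the new coordinates the graph satisfies $\Phi(tv)=t^2w$ and $\Psi(tv)=t^3c$. As $D$ is dense, $\Phi$ is a quadratic map $F$ and $\Psi$ is a cubic form $N$. So $X=\overline{\mu(V)}$, and
$$F(v)=w,\qquad N(v)=c.$$
In the same way at $b$, we get $X=\overline{\nu(W)}$ for a quadratic map $G$ and a cubic form $M$ with $G(w/c)=v/c$ and $M(w/c)=1/c$, that is,
$$G(w)=cv,\qquad M(w)=c^2.$$
These four equalities give \eqref{E:GF} at the vectors $v$ and $w$, hence everywhere. They also give $\gamma(t)=\mu(tv)$ and $N(v)\neq0$. Conversely, if $N(v)\neq0$, then $F(v)\neq0$ by \eqref{E:GF}, and $t\mapsto\mu(tv)$ is a twisted cubic in $\Sigma$.
\end{proof}

\subsubsection{\bf From the $X$-world to the $C$-world}

\begin{coro}\label{C:XC}
In Theorem \ref{T:normal}, either $X$ is one of the scrolls \eqref{E:scrolls}, or $F$ defines a quadro-quadric map $f$ and $X=X_f$.
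\end{coro}

\begin{proof}
By \eqref{E:GF}, $F$ and $G$ define mutually inverse birational maps. If both are primitive we are in the second case. Otherwise, by symmetry, we may assume that $F$ is not primitive. Since $F$ is dominant, $F(x)=l(x)Ax$ for a linear form $l$ and a linear isomorphism $A$. From $l(x)^2G(Ax)=N(x)x$ we get $N=l^2m$ for a non-zero linear form $m$. So $X$ is projectively equivalent to the closure of
$$\big\{[1:x:l(x)x:l(x)^2m(x)]\big\}.$$
Choose coordinates $(t,z_2,\dots,z_n)$ on $V$ such that $l=t$ and $m$ is proportional to $t$ or to $z_2$. Up to order and scaling of the coordinates, we obtain the two parametrizations \eqref{E:scrolls}.
\end{proof}

\subsubsection{\bf From the $X$-world to the $J$-world}
Pirio and Russo also attach an algebra to $X\in\XX$ directly, as follows. Take $a,b$ general, and put $V^+=T_{X,a}$ and $V^-=T_{X,b}$. For general $v\in V^+$, let $\exp^+(v)=\gamma(1)$, where $\gamma\in\Sigma$ has velocity $v$ at $t=0$. Define $\exp^-$ by exchanging $a$ and $b$. When $\exp^+(v)=\exp^-(w)$, put
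$$Q^+(v)=-(d\exp^+_v)^{-1}\circ d\exp^-_w,\qquad Q^-(w)=Q^+(v)^{-1}.$$
For $u\in V^-$ with $Q^-(u)$ invertible, $V_u^+$ is the space $V^+$ with the product $\frac12Q^+(x,y)u$.

\begin{prop}\label{P:XJ}
The maps $Q^\pm$ are well defined and extend to quadratic polynomial maps. If $X=X_f$ as in Corollary \ref{C:XC}, then $V_u^+=\J_{f,e}$ with $e=j^{-1}(u)$.
\end{prop}

\begin{proof}
By Theorem \ref{T:normal}, $V^+=V$, $V^-=W$, $\exp^+=\mu$ and $\exp^-=\nu$. Since $\mu=\nu\circ j$, we get $Q^+=P$. Likewise $Q^-$ is the map \eqref{E:P} attached to $f^{-1}$. If $Q^-(u)$ is invertible, Euler's formula $G(y)/M(y)=Q^-(y)^{-1}y$ shows that $G/M$ is regular at $u$. As $G$ is primitive, $M(u)\neq0$. So $u=j(e)$ with $N(e)\neq0$, and the two products have the same definition.
\end{proof}

\section{Statement and proof of the main theorem}

\begin{thm}[Pirio--Russo]\label{T:main}
Let $n\geq3$, and consider the following three sets:
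\begin{itemize}
\item $\XX$, modulo projective equivalence;
\item the quadro-quadric Cremona transformations of $\p^{n-1}$, modulo linear equivalence;
\item the Jordan algebras of dimension $n$ and rank $3$, modulo isotopy.
\end{itemize}
The six maps
$$
\begin{array}{rclcrcl}
{[\J]}&\longmapsto&[\#_\J],&\qquad&[f]&\longmapsto&[\J_{f,e}],\\[2pt]
{[f]}&\longmapsto&[X_f],&&[X]&\longmapsto&[\varphi_{X,a}]\quad(a\text{ general}),\\[2pt]
{[\J]}&\longmapsto&[X_\J],&&[X]&\longmapsto&[V_u^+]
\end{array}
$$
are well-defined bijections between these sets. The two maps in each row are inverse to each other, and the triangle formed by the six maps commutes.
\end{thm}

\begin{proof}
The first row is Corollary \ref{C:JC}.

For the second row, $[f]\mapsto[X_f]$ takes values in the first set by Proposition \ref{P:Xf}, and it is surjective by Corollary \ref{C:XC}. If $X$ is projectively equivalent to $X_f$, then $\varphi_{X,a}\sim f$ for all $a$ in a dense open subset of $X$, again by Proposition \ref{P:Xf}. Since any two dense open subsets meet, $[X]$ determines $[f]$. So the map is injective, and its inverse is $[X]\mapsto[\varphi_{X,a}]$.

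By \eqref{E:XJ} and Proposition \ref{P:XJ}, each map in the third row is the composite of the two maps above it. This proves the remaining assertions.
\end{proof}

\end{document}
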